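\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Testing for projectivity by triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}aroch and Trlifaj proved that, over a commutative noetherian ring of finite
positive Krull dimension, ZFC + GCH does not decide whether a single epimorphism
tests for projectivity. We give a simpler proof of this result and of the theorem
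on cotorsion pairs behind it, and we weaken the hypotheses of the latter. The proof
splits an endomorphism of a direct sum by putting it in block triangular form. It
needs neither filtration theorems nor the general Singular Compactness Theorem. We
also give a short self-contained proof of their theorem that projective $R$-modules
form an accessible category when there is a strongly compact cardinal above $|R|$.
\end{abstract}

\maketitle

Projectivity is a lifting property with respect to all epimorphisms, and one may
ask whether a single epimorphism is enough. \v{S}aroch and Trlifaj \cite{ST} showed
that for a large class of rings the answer is independent of ZFC + GCH. The main
step is \cite[Theorem~2.10]{ST}, which uses the Weak Diamond Principle to recognize
the left-hand class of a cotorsion pair by the vanishing of finitely many Ext
groups. Its proof combines a diagonalization along a direct system of
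presentations, a theorem on filtrations of short exact sequences, and Shelah's
Singular Compactness Theorem.

We reduce that theorem to a statement about one endomorphism of a direct sum. The
induction then runs over subsets of the index set, and the three tools above are
replaced by two short direct arguments. The splitting statement is proved in
Section~1, and the theorem and the independence result are deduced in Section~2.
Section~3, which does not depend on the others, treats the second result announced
in the abstract of \cite{ST}. Modules are right modules over a ring $R$, and
$\Add K$ is the class of direct summands of direct sums of copies of $K$. For
unexplained terminology we refer to \cite{EM} and \cite{GT}.

\section{Split monomorphisms and the Weak Diamond}

Fix a module $K$ and an infinite cardinal $\mu\geq|K|$, and put $B=K^{(\mu)}$, so
that $|B|\leq\mu$. Let $f$ be an endomorphism of a direct sum $P=K^{(X)}$. For
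$S\subseteq X$, write $P_S$ for the summand $K^{(S)}$. Let $f_S\in\End(P_S)$ be the
restriction of $f$ to $P_S$ followed by the projection onto $P_S$. We say that
\begin{itemize}
\item $S$ is \emph{closed} if $f(P_S)\subseteq P_S$;
\item $S$ is \emph{solvable} if every $c\in\Hom_R(P_S,B)$ equals $gf_S$ for some
$g\in\Hom_R(P_S,B)$;
\item $S$ \emph{splits} if $f_S$ has a left inverse.
\end{itemize}
Our aim is to show that if $X$ is solvable, then it splits.

Unions and intersections of closed sets are closed. Every $Z\subseteq X$ lies in a
closed set of cardinality $\leq|Z|+\mu$: add to $Z$ the supports of the elements of
$f(P_Z)$, and repeat $\omega$ times. If $S\subseteq T$ are closed, then with respect
to $P_T=P_S\oplus P_{T\setminus S}$ we have
\[
f_T=\begin{pmatrix} f_S & b\\ 0 & f_{T\setminus S}\end{pmatrix}
\]
for some $b\colon P_{T\setminus S}\to P_S$. All our chains are increasing, not
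necessarily strictly, and are indexed by a limit ordinal. A chain is
\emph{continuous} if at each limit index it is the union of the preceding terms.

\begin{lemma}\label{blocks}
Let $S\subseteq T\subseteq T'$ be closed sets.
\begin{enumerate}
\item If $T'\setminus S$ is solvable, then so is $T\setminus S$.
\item If $f_T$ has a left inverse mapping $P_S$ into itself, then $T\setminus S$
splits.
\item If $T\setminus S$ splits, then each left inverse of $f_S$ extends to a left
inverse of $f_T$.
\end{enumerate}
Moreover, $X$ splits whenever it is the union of a continuous chain $(S_\alpha)$ of
closed sets such that $S_0=\emptyset$ and each $S_{\alpha+1}\setminus S_\alpha$
splits.
\end{lemma}

\begin{proof}
(1) The map $f_{T\setminus S}$ is a restriction of $f_{T'\setminus S}$. So extend a
given $c\colon P_{T\setminus S}\to B$ by zero, factorize it through
$f_{T'\setminus S}$, and restrict.

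(2) Pass to the maps induced on $P_T/P_S\cong P_{T\setminus S}$.

(3) If $rf_S=1$ and $sf_{T\setminus S}=1$, take
$\left(\begin{smallmatrix} r & -rbs\\ 0 & s\end{smallmatrix}\right)$.

For the last claim, apply (3) along the chain, taking unions at limit steps.
\end{proof}

The \emph{Weak Diamond Principle} $\Phi$ is the following statement. Let $\kappa$
be a regular uncountable cardinal and $E\subseteq\kappa$ a stationary set. Let
$(Y_\alpha\mid\alpha<\kappa)$ be a continuous chain of sets of cardinality
$<\kappa$, and let $p_\alpha\colon\mathcal P(Y_\alpha)\to\{0,1\}$ be given for
$\alpha\in E$. Then there is $\varphi\colon E\to\{0,1\}$ such that for every set
$G$, the equality $p_\alpha(G\cap Y_\alpha)=\varphi(\alpha)$ holds for stationarily
many $\alpha\in E$. Both $\Phi$ and GCH follow from V = L, see
\cite[Chapter~VI]{EM}.

For a regular cardinal $\kappa>\mu$, call a closed set $S$ \emph{$\kappa$-good} if
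$|S|<\kappa$ and $T\setminus S$ is solvable for every closed $T\supseteq S$ with
$|T|<\kappa$. If $X$ is solvable, then $\emptyset$ is $\kappa$-good by
Lemma~\ref{blocks}(1). The next lemma is our only use of $\Phi$. Its colouring
argument goes back to Devlin and Shelah \cite{DS}, cf.\ \cite[XII.1.10]{EM} and
\cite[Lemma~2.9]{ST}. Since $P$ is a direct sum, the map that defeats all solutions
can be written down at once, without recursion.

\begin{lemma}\label{good}
Assume $\Phi$. Let $X$ be solvable and $\kappa>\mu$ regular. Then each
$Z\subseteq X$ with $|Z|\leq\kappa$ is contained in the union of a continuous chain
$(S_\alpha\mid\alpha<\kappa)$ of $\kappa$-good sets with $S_0=\emptyset$. In
particular, if $|Z|<\kappa$, then $Z$ is contained in a $\kappa$-good set.
\end{lemma}

\begin{proof}
Build a continuous chain $(T_\alpha\mid\alpha<\kappa)$ of closed sets of
cardinality $<\kappa$, starting from $T_0=\emptyset$ and adding the $\alpha$th
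element of $Z$, if there is one, to $T_{\alpha+1}$. Whenever $T_\alpha$ is not
$\kappa$-good, let $T_{\alpha+1}$ also contain a set witnessing this. Put
$D_\alpha=T_{\alpha+1}\setminus T_\alpha$ and
\[
E=\{\alpha<\kappa\mid T_\alpha\text{ is not $\kappa$-good}\}.
\]
By Lemma~\ref{blocks}(1), for each $\alpha\in E$ there is
$c_\alpha\colon P_{D_\alpha}\to B$ that does not factorize through $f_{D_\alpha}$.
It suffices to show that $E$ is not stationary, for then we can restrict the chain
to a club that contains $0$ and misses $E$.

Suppose that $E$ is stationary. Put $Y_\alpha=P_{T_\alpha}\times B$ and identify
maps with their graphs. For $h\subseteq Y_\alpha$, let $p_\alpha(h)=1$ if and only
if $h$ is the restriction to $P_{T_\alpha}$ of some $g'\in\Hom_R(P,B)$ with
$g'f(P_{D_\alpha})=0$. Let $\varphi$ be given by $\Phi$. Define $c\colon P\to B$ to
be $c_\alpha$ on $P_{D_\alpha}$ when $\alpha\in E$ and $\varphi(\alpha)=1$, and to
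be zero on all the other coordinates. As $X$ is solvable, $c=gf$ for some
$g\colon P\to B$. Choose $\alpha\in E$ with
$p_\alpha(g\restriction P_{T_\alpha})=\varphi(\alpha)$.

If $\varphi(\alpha)=0$, then $gf(P_{D_\alpha})=0$, so $g$ itself witnesses that
$p_\alpha(g\restriction P_{T_\alpha})=1$, a contradiction. If $\varphi(\alpha)=1$,
take a witness $g'$. Then $g-g'$ vanishes on $P_{T_\alpha}$, and
$f(P_{D_\alpha})\subseteq P_{T_\alpha}\oplus P_{D_\alpha}$. Hence on $P_{D_\alpha}$
we have $c_\alpha=(g-g')f=(g-g')f_{D_\alpha}$, contrary to the choice of
$c_\alpha$.
\end{proof}

\begin{theorem}\label{split}
Assume $\Phi$. Let $K$ be a module and $\mu\geq|K|$ an infinite cardinal. Let
$f\colon U\to V$ be a homomorphism with $U,V\in\Add K$. If every homomorphism
$U\to K^{(\mu)}$ factorizes through $f$, then $f$ is a split monomorphism.
\end{theorem}

\begin{proof}
By Eilenberg's trick, $U\oplus P\cong P\cong V\oplus P$ for $P=K^{(X)}$ with $X$
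large enough. Replacing $f$ by $f\oplus 1_P$ changes neither the hypothesis nor the
conclusion. So we may assume that $f\in\End(P)$ and that $X$ is solvable. We prove
that $X$ splits by induction on $\lambda=|X|$, for all such $f$ simultaneously.
Thus we may use that every solvable subset of $X$ of cardinality $<\lambda$ splits.

If $\lambda\leq\mu$, there is a split monomorphism $P\to B$. It factorizes through
$f$, so $f$ has a left inverse.

If $\lambda>\mu$ is regular, apply Lemma~\ref{good} with $\kappa=\lambda$ and
$Z=X$. Each $S_{\alpha+1}\setminus S_\alpha$ is solvable and of cardinality
$<\lambda$, so it splits. Hence $X$ splits by Lemma~\ref{blocks}.

Let $\lambda>\mu$ be singular and $\theta=\cf\lambda$. Write
$X=\bigcup_{i<\theta}Z_i$ with $|Z_i|<\lambda$, and put
$\kappa_i=(|Z_i|+\mu+\theta)^+<\lambda$. By recursion on $n<\omega$, we choose for
all $i<\theta$ a $\kappa_i$-good set $S_i^n$ and a left inverse $r_i^n$ of
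$f_{S_i^n}$. Start with $S_i^0=\emptyset$. Given the $n$th stage, use
Lemma~\ref{good} to find a $\kappa_i$-good set $S_i^{n+1}\supseteq S_i^n\cup Z_i$
such that
\begin{equation}\label{closing}
r_j^n\bigl(P_{S_i^n\cap S_j^n}\bigr)\subseteq P_{S_i^{n+1}}
\quad\text{for all } j<\theta. \tag{$*$}
\end{equation}
This is possible because the left-hand sides have at most
$\theta\cdot(|S_i^n|+\mu)<\kappa_i$ elements altogether, each of finite support. As
$S_i^n$ is $\kappa_i$-good, the set $S_i^{n+1}\setminus S_i^n$ is solvable, so it
splits by the inductive hypothesis. By Lemma~\ref{blocks}(3), we can choose
$r_i^{n+1}$ extending $r_i^n$.

Now $S_i=\bigcup_n S_i^n$ is closed, and $r_i=\bigcup_n r_i^n$ is a left inverse of
$f_{S_i}$. By \eqref{closing}, $r_j$ maps $P_{S_i\cap S_j}$ into itself for all
$i,j<\theta$. The closed sets $T_j=\bigcup_{i<j}S_i$ $(j<\theta)$ form a continuous
chain with $T_0=\emptyset$ and union $X$. The submodule
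\[
P_{T_j\cap S_j}=\sum_{i<j}P_{S_i\cap S_j}
\]
is invariant under $r_j$, so $S_j\setminus(T_j\cap S_j)=T_{j+1}\setminus T_j$
splits by Lemma~\ref{blocks}(2). Hence $X$ splits by Lemma~\ref{blocks}.
\end{proof}

\begin{remark}
The division into regular and singular cardinals is Shelah's, from his solution of
the Whitehead problem; see \cite{T3} for an exposition. The array $(S_i^n)$ is
adapted from the proof of his Singular Compactness Theorem, cf.\ \cite{Sh},
\cite{H} and \cite[\S IV.3]{EM}. That proof needs a separate argument to obtain the
analogues of good sets, and further bookkeeping to turn $(S_i\mid i<\theta)$ into a
continuous chain. Here the good sets come from the lemma already used in the
regular case. The sets $S_i$ need not even form a chain, since a sum of
$r_j$-invariant submodules is $r_j$-invariant.
\end{remark}

\section{Projective modules and cotorsion pairs}

Let $(\mathcal A,\mathcal B)$ be a cotorsion pair. It is \emph{hereditary} if
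$\Ext_R^i(\mathcal A,\mathcal B)=0$ for all $i>0$. It is \emph{complete} if every
module embeds in a module from $\mathcal B$ with cokernel in $\mathcal A$. A module
$M$ has \emph{$\mathcal A$-resolution dimension} $\leq n$ if there is an exact
sequence $0\to A_n\to\dots\to A_0\to M\to0$ with all $A_i\in\mathcal A$.

In \cite[Theorem~2.10]{ST}, the next result is proved under the hypotheses that
$\mu\geq|K|+|R|$ and that $\mathcal A$ is the class of modules filtered by its
$\mu$-presented members. Such a pair is generated by a set, by the Eklof Lemma
\cite[6.2]{GT}, and every cotorsion pair generated by a set is complete
\cite[6.11]{GT}. So our statement contains theirs.

\begin{theorem}\label{main}
Assume $\Phi$. Let $(\mathcal A,\mathcal B)$ be a complete hereditary cotorsion
pair with $\mathcal A\cap\mathcal B=\Add K$, and let $\mu\geq|K|$ be an infinite
cardinal. A module $M$ of $\mathcal A$-resolution dimension $\leq n$ belongs to
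$\mathcal A$ if and only if $\Ext_R^i(M,K^{(\mu)})=0$ for all $0<i\leq n$.
\end{theorem}

\begin{proof}
The condition is necessary, as $B=K^{(\mu)}\in\mathcal B$ and the pair is
hereditary. We prove sufficiency by induction on $n$, the case $n=0$ being trivial.
For $n>0$, take an exact sequence $0\to N\to A_0\to M\to0$ with $A_0\in\mathcal A$
and $N$ of $\mathcal A$-resolution dimension $\leq n-1$. For $0<i<n$ we have
$\Ext_R^i(N,B)\cong\Ext_R^{i+1}(M,B)=0$, so $N\in\mathcal A$.

By completeness and closure of $\mathcal A$ under extensions, each module from
$\mathcal A$ embeds in a module from $\mathcal A\cap\mathcal B=\Add K$ with
cokernel in $\mathcal A$. Take such an embedding $N\subseteq U$. The push-out is an
exact sequence
\[
0\to U\to A\to M\to0
\]
in which $A\in\mathcal A$, since $A/A_0\cong U/N$. Now take such an embedding
$A\subseteq V$ as well. Every homomorphism $U\to B$ extends to $A$ because
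$\Ext_R^1(M,B)=0$, and then to $V$ because $V/A\in\mathcal A$. By
Theorem~\ref{split}, $U$ is a direct summand of $V$, hence of $A$. So $M$ is
isomorphic to a direct summand of $A$, and $M\in\mathcal A$.
\end{proof}

\begin{remark}
The push-out is taken from \cite{ST}. It is the second embedding, $A\subseteq V$,
that makes filtrations of $A$ unnecessary. For the pair of projective modules and
all modules, where $K=R$, neither embedding is needed: Theorem~\ref{split} applies
directly to $N\subseteq A_0$.
\end{remark}

An epimorphism $\pi$ \emph{tests for projectivity} if the projective modules are
exactly the modules $M$ for which $\Hom_R(M,\pi)$ is surjective. In the language of
\cite{ST}, they form the cofactorization class of $\pi$.

Such epimorphisms are ruled out by \emph{Shelah's Uniformization Principle} (SUP).
It asserts that for each singular cardinal $\tau$ of cofinality $\omega$, there are
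a stationary set $E\subseteq\tau^+$ and strictly increasing cofinal maps
$\eta_\delta\colon\omega\to\delta$ $(\delta\in E)$ with the following property. For
every set $N$ with $|N|<\tau$ and every $c\colon E\times\omega\to N$, there is
$u\colon\tau^+\to N$ such that, for each $\delta\in E$, we have
$u(\eta_\delta(n))=c(\delta,n)$ for all large $n$. If ZFC is consistent, so is
ZFC + GCH + SUP, see \cite{ES} and \cite[\S2]{T2}.

The following lemma and its construction are due to Eklof and Shelah \cite{ES} and
Trlifaj \cite{T1,T2}. We include the proof so that both halves of the independence
result are at hand.

\begin{lemma}\label{sup}
Assume SUP. If $R$ is not right perfect, then for every module $N$ there is a
non-projective module $M$ with $\Ext_R^1(M,N)=0$.
\end{lemma}

\begin{proof}
By a theorem of Bass \cite[28.1, 28.2 and 28.4]{AF}, there are $a_n\in R$ such that
the monomorphism $b\colon R^{(\omega)}\to R^{(\omega)}$ given by
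$b(e_n)=e_n-e_{n+1}a_n$ does not split. Apply SUP to some $\tau>|N|$. Let $G$ be
free on $\{e_{\delta,n}\mid\delta\in E,\ n<\omega\}$ and $H$ free on
$\{x_\alpha\mid\alpha<\tau^+\}$. Define $f\colon G\to G\oplus H$ by
\[
f(e_{\delta,n})=e_{\delta,n}-e_{\delta,n+1}a_n+x_{\eta_\delta(n)}.
\]
Then $f$ is injective because $b$ is. Put $M=\Coker f$.

Given $c\in\Hom_R(G,N)$, take $u$ as in SUP for the values $c(e_{\delta,n})$. For
each $\delta$, fix $m_\delta$ with $u(\eta_\delta(n))=c(e_{\delta,n})$ for
$n\geq m_\delta$. Put $g(x_\alpha)=u(\alpha)$, and $g(e_{\delta,n})=0$ for
$n\geq m_\delta$. For $n<m_\delta$, define by downward recursion
$g(e_{\delta,n})=c(e_{\delta,n})+g(e_{\delta,n+1})a_n-u(\eta_\delta(n))$. Then
$gf=c$, which proves that $\Ext_R^1(M,N)=0$.

Suppose that $M$ is projective, so $f$ has a left inverse $r$. As $E$ is
stationary, there is $\delta\in E$ such that each $r(x_\alpha)$ with
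$\alpha<\delta$ involves only the $e_{\gamma,n}$ with $\gamma<\delta$. Let $p$ be
the projection of $G$ onto $\bigoplus_n e_{\delta,n}R$. Then
$pr(e_{\delta,n}-e_{\delta,n+1}a_n)=e_{\delta,n}$ for all $n$. So $b$ splits, a
contradiction.
\end{proof}

We can now recover \cite[Corollary~2.13]{ST}.

\begin{corollary}\label{indep}
Let $R$ be a ring which is not right perfect and over which every flat module has
finite projective dimension. An epimorphism testing for projectivity exists under
$\Phi$, and does not exist under SUP. Its existence is therefore independent of
ZFC + GCH.

This applies to all commutative noetherian rings of Krull dimension $0<d<\infty$,
and to all Iwanaga--Gorenstein rings and almost perfect commutative rings that are
not right perfect.
\end{corollary}

\begin{proof}
Assume SUP, and let $\pi$ be an epimorphism. Lemma~\ref{sup} for $N=\Ker\pi$ gives
a non-projective module $M$ such that $\Hom_R(M,\pi)$ is surjective.

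Assume $\Phi$. Direct sums of flat modules are flat, so the projective dimensions
of flat modules have a common bound $n<\omega$. Let $W$ be the character module of
$\bigoplus_I R/I$, where $I$ runs over the left ideals. Then $\Ext_R^1(M,W)$ is the
character group of $\bigoplus_I\Tor_1^R(M,R/I)$, so it vanishes exactly when $M$ is
flat. Let $B_0=R^{(\mu)}$ for $\mu=|R|+\aleph_0$, and let $B_i$ be an $i$th
cosyzygy of $B_0$, so that $\Ext_R^1(M,B_i)\cong\Ext_R^{i+1}(M,B_0)$. Put
$N=W\oplus\bigoplus_{i<n}B_i$. By Theorem~\ref{main} with $K=R$, a module $M$ is
projective if and only if $\Ext_R^1(M,N)=0$. If $J$ is an injective module
containing $N$, this means that $J\to J/N$ tests for projectivity.

Finally, perfect commutative rings have Krull dimension $0$. The projective
dimension of a flat module is at most $d$ over a commutative noetherian ring of
Krull dimension $d$ \cite[4.2.8]{X}, at most $m$ over an $m$-Iwanaga--Gorenstein
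ring \cite[9.1.10]{EJ}, and at most $1$ over an almost perfect commutative ring
\cite[7.1]{FS}.
\end{proof}

\section{Projective modules and strongly compact cardinals}

In this section, $\kappa>|R|$ is a \emph{strongly compact} cardinal. That is,
$\kappa$ is regular and uncountable, and every $\kappa$-complete filter is
contained in a $\kappa$-complete ultrafilter. A module is then $<\kappa$-presented
exactly when it has cardinality $<\kappa$. An epimorphism $L\to C$ is
\emph{$\kappa$-pure} if every homomorphism from such a module to $C$ lifts to $L$.

We keep the plan of \cite[Theorem~3.3]{ST}: embed $C$ in an ultrapower, iterate,
and contract the resulting complex. There, the embedding is obtained from push-outs
of a directed system of morphisms, while the freeness of the ultrapower
\cite[II.3.8]{EM} and the contractibility of the complex are quoted. We prove all
three facts directly. Gluing local maps along an ultrafilter is a standard device,
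see \cite[\S II.3]{EM}, and \cite{CY} for a recent application to almost projective
modules.

\begin{lemma}\label{embed}
Let $g\colon L\to C$ be a $\kappa$-pure epimorphism with $L$ free. Then $C$ embeds
in a free module $F$ so that $F\to F/C$ is $\kappa$-pure.
\end{lemma}

\begin{proof}
Let $I$ be the set of submodules of $C$ of cardinality $<\kappa$. For $i\in I$,
choose a homomorphism $s_i\colon i\to L$ such that $gs_i$ is the inclusion, and put
$s_i(c)=0$ for $c\in C\setminus i$. Fewer than $\kappa$ of the sets
$\{i\mid c\in i\}$ $(c\in C)$ always have a common element, so all these sets
belong to a $\kappa$-complete ultrafilter $\mathcal U$. Put $F=L^I/\mathcal U$.
Then $\sigma(c)=[(s_i(c))_i]$ defines a monomorphism $\sigma\colon C\to F$.

Let $X$ be a basis of $L$. Write the components of an element of $L^I$ as linear
combinations of elements of $X$. There are fewer than $\kappa$ finite sequences of
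coefficients, so one of them occurs for almost all $i$. Hence $X^I/\mathcal U$
generates $F$. It is a basis, because finitely many distinct elements of
$X^I/\mathcal U$ have distinct components for almost all $i$.

Consider a homomorphism $Q/H\to F/\sigma(C)$, where $Q$ is free and $|Q|<\kappa$.
Lift it to a homomorphism $(t_i)_i\colon Q\to L^I$, and let $t\colon Q\to F$ be the
induced map. For $h\in H$, write $t(h)=\sigma(c_h)$. Then $gt_i(h)=c_h$ for almost
all $i$. By $\kappa$-completeness, one index $i$ works for all $h\in H$. So
$t-\sigma gt_i$ vanishes on $H$ and induces the required lifting $Q/H\to F$.
\end{proof}

The next lemma is a theorem of ZFC. It is a form of the result of Benson and
Goodearl \cite[Theorem~2.5]{BG} and of Neeman \cite{N}; see also \cite{CH} and
\cite{E}. Proceeding by countable steps is the classical method of Kaplansky. The
proof below extends a partial contraction, and so avoids quotient complexes and
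projective dimension.

\begin{lemma}\label{contract}
Let $F$ be a free module and $d\in\End(F)$. If $\Ker d=\Img d$ is pure in $F$, then
$dh+hd=1$ for some $h\in\End(F)$. In particular, $dh$ is a retraction of $F$ onto
$\Ker d$.
\end{lemma}

\begin{proof}
Fix a basis $X$ of $F$, and write $F_S$ for the span of $S\subseteq X$. If
$z=\sum x_kr_k\in\Ker d$ with distinct $x_k\in X$, then purity gives $y_k\in F$
with $z=\sum d(y_k)r_k$. Thus $dt(z)=z$ for any $t\in\End(F)$ with $t(x_k)=y_k$.

For $h\in\End(F)$, put $u_h=1-dh-hd$. This map commutes with $d$. Say that $h'$
\emph{improves} $h$ if $h'=h$ and $u_{h'}=0$ on $\Ker u_h$; this relation is
transitive. For every $t$, the map $h'=h+tu_h$ satisfies $u_{h'}=u_tu_h$, so it
improves $h$. If $u_h(dy)=0$, then $z=u_h(y)\in\Ker d$, and choosing $t$ with
$dt(z)=z$ gives $u_{h'}(y)=0$. Given $x\in F$, apply this first to $y=dx$ and then
to $y=x$. We see that every $h$ has an improvement $h'$ with $u_{h'}(x)=0$.

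By Zorn's Lemma, there is a maximal pair $(S,h)$ such that $S\subseteq X$,
$d(F_S)\subseteq F_S$, $h\in\Hom_R(F_S,F)$, and $dh+hd=1$ on $F_S$. Suppose that
$x_0\in X\setminus S$. Enlarge $\{x_0\}$ to a set $\{x_n\mid n<\omega\}\subseteq X$
whose span is $d$-invariant, and put $S'=S\cup\{x_n\mid n<\omega\}$. Extend $h$ to
$h_0\in\End(F)$, and let $h_{n+1}$ be an improvement of $h_n$ with
$u_{h_{n+1}}(x_n)=0$. For each $y\in F_{S'}$, we have $u_{h_n}(y)=0$ for all large
$n$, so the sequence $h_n(y)$ is eventually constant. The eventual values define an
extension $h'\colon F_{S'}\to F$ of $h$ with $dh'+h'd=1$ on $F_{S'}$. This
contradicts maximality, so $S=X$.
\end{proof}

\begin{theorem}\label{compact}
Let $\kappa>|R|$ be strongly compact. Then every $\kappa$-pure epimorphism from a
projective module splits, and the category of projective modules is
$\kappa$-accessible.
\end{theorem}

\begin{proof}
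Let $C_0$ be a $\kappa$-pure epimorphic image of a projective module, and hence of
a free one. There are pure exact sequences
\[
0\to C_n\to F_n\to C_{n+1}\to0\qquad(n\in\mathbb Z)
\]
with $F_n$ free. For $n\geq0$, they come from repeated use of Lemma~\ref{embed}.
For $n<0$, they come from a free resolution of the flat module $C_0$. The maps
$F_n\to C_{n+1}\subseteq F_{n+1}$ define an endomorphism $d$ of $\bigoplus_nF_n$
whose kernel and image are both the pure submodule $\bigoplus_nC_n$. By
Lemma~\ref{contract}, $C_0$ is projective. This proves the first claim.

If $C$ is a $\kappa$-directed colimit of projective modules $P_i$, then
$\bigoplus_iP_i\to C$ is $\kappa$-pure, so $C$ is projective. Conversely, write a
projective module as $e(F)$, where $e$ is an idempotent endomorphism of a free
module $F$. It is the $\kappa$-directed union of the $<\kappa$-presented projective
modules $e(F_S)$, where $S$ runs over the subsets of a basis with $|S|<\kappa$ and
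$e(F_S)\subseteq F_S$. These two facts are what $\kappa$-accessibility requires.
\end{proof}

\end{document}
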